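\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{\alph{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Pe}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\tGam}{{\tilde\Gamma}}
\newcommand{\br}{{\mathrm{brok}}}
\newcommand{\spl}{{\mathrm{split}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\codim}{codim}
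\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Splitting the diagonal with square-zero coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venugopalan and Woodward proved that the Fukaya algebra of a Lagrangian in a broken symplectic manifold is homotopy equivalent to a split version, in which the matching conditions along toric necks are dropped. We give a simpler proof. Split edges are colored by variables of square zero. Each color can then carry a constant deformation parameter, and changing one parameter is a first-order deformation of the algebra. Tropical nodes are glued by the implicit function theorem on a fixed Banach space. For generic perturbations the two algebras turn out to be isomorphic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the monograph \cite{vw:trop}, Venugopalan and Woodward associate a \emph{broken Fukaya algebra} to a Lagrangian in a multiply cut symplectic manifold. It counts collections of holomorphic curves, indexed by the vertices of a tropical graph, whose evaluations agree along the edges. In the sequel \cite{vw:split} they remove the matching conditions at edges lying in toric pieces, the \emph{split edges}, and impose a combinatorial \emph{cone condition} in exchange. The resulting moduli spaces are products, and they define the \emph{split Fukaya algebra}. The purpose of this paper is to give a short proof that the two algebras are equivalent.

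To state the result, let $\XX$ be a broken manifold with structure torus $T$ and Lie algebra $\t$. Let $L$ be a rational Lagrangian brane disjoint from the cuts. A vector $\eta\in\t$ is \emph{generic} if no non-zero rational linear form vanishes on it.

\begin{theorem}\label{thm:main}
For any generic $\eta\in\t$, and any regular perturbation data on the two sides, $CF_\br(\XX,L)$ and $CF_\spl(\XX,L,\eta)$ are homotopy equivalent by convergent, strictly unital $A_\infty$ morphisms. If both algebras are defined by one generic perturbation datum, then they are $A_\infty$-isomorphic, by an isomorphism that is the identity in area zero.
\end{theorem}

\noindent The first assertion is \cite[Theorem 1.1]{vw:split}. The proof is completed in Section \ref{sec:equiv}.

As in \cite{vw:split}, we translate the matching conditions at the split edges by $c_1\eta,c_2\eta,\dots$, where $c_1\gg c_2\gg\cdots$. The difficulty is that an edge changes its place in this list when a disk breaks in two. The original proof therefore uses a uniformly continuous sequence of domain-dependent parameters. It compares the resulting algebras by quilted and twice-quilted deformed disks, and then composes infinitely many morphisms and homotopies. We need none of these constructions. The proof has three parts.

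\begin{enumerate}
\item We color the split edges by distinct colors $i\in\{1,\dots,K\}$. Color $i$ has a constant parameter $c_i$ and a coefficient $\theta_i$ with $\theta_i^2=0$. Colors survive breaking. Moving a single $c_i$ changes the structure maps by a commutator $[h,m]$ with $h$ divisible by $\theta_i$, so $1+h$ is already an $A_\infty$ isomorphism.
\item For $c_1\gg\dots\gg c_K\gg0$, deformed maps correspond to split maps. The cone condition is read off from the signs of finitely many linear forms. The gluing equation is a small $C^1$ perturbation of the equation for split maps, on the same Banach space.
\item Averaging over permutations of the colors lets us replace $\theta_1+\dots+\theta_K$ by the Novikov variable. This gives an isomorphism to each finite order, and a descending chain argument gives one to all orders.
\end{enumerate}

The deformation of matching conditions, and the plan of identifying very deformed maps with split maps, are due to Venugopalan and Woodward \cite{vw:split}. Their work has precedents in Fulton--Sturmfels \cite{fs} and Bourgeois \cite{bo}, and Wu \cite{wu} proves a splitting formula for logarithmic Gromov--Witten invariants. Writing a formal variable as a sum of square-zero variables is a device that Gross--Pandharipande--Siebert \cite{gps} used for scattering diagrams. The count $h$ is an instance of Floer's bifurcation method \cite{floer}, or of Fukaya's pseudo-isotopies \cite{fukaya}. Our estimates on the neck follow Sikorav \cite{sik}, and the gluing equation is written as a system on the unglued pieces in the manner of Hutchings--Taubes \cite{ht}. The two algebraic lemmas in Section \ref{sec:equiv} are standard facts about unipotent groups; compare \cite{gm,emprin}.

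From \cite{vw:split} we use only definitions. Like the original proof, ours rests on the transversality, compactness and boundary gluing theory of \cite{vw:trop}, which we state in Section \ref{sec:background}. Part (a) is carried out in Section \ref{sec:deformed}, part (b) in Sections \ref{sec:split} and \ref{sec:gluing}, and part (c) in Section \ref{sec:equiv}.

\section{Background}\label{sec:background}

This section fixes notation and lists the results that we take from \cite{vw:trop}.

\subsection{Broken manifolds}
The broken manifold has a piece $\XX_P$ for each polytope $P$ of a polyhedral decomposition, and a subtorus $T_{P,\C}\subset T_\C$ acts freely on $\XX_P$. Translation by $t\in\t_P$ is written $e^t$. For a lattice vector $\mu$, the one-parameter subgroup $z\mapsto z^\mu$ is normalized by $(e^l)^\mu=e^{l\mu}$ for $l\in\R$.

For a face $Q\subset P$, let $\Cone(P,Q)\subset\t_Q$ be the tangent cone of the dual polytope $Q^\vee$ along its face $P^\vee$. The $Q$-cylindrical end of $\XX_P$ is identified with an open subset of $\XX_Q$. This identification respects the almost complex structures and the stabilizing divisors, which are $T_{Q,\C}$-invariant on $\XX_Q$. For any compact $Z\subset\XX_Q$,
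\begin{equation}\label{eq:end}
e^tZ\text{ lies in the end of }\XX_P\text{ if }t\text{ is far enough inside }\Cone(P,Q).
\end{equation}
We call a sequence in a cone \emph{deep} if its distance to the complement of the cone tends to infinity.

\subsection{Broken maps}
The domain of a broken map is a stable treed disk. Each vertex $v$ carries a holomorphic map $u_v$ from a punctured disk or sphere to a piece $\XX_{P(v)}$. Each tropical edge $e=(v_+,v_-)$ has a polytope $P(e)$ and a non-zero integral direction $\mu_e\in\t_{P(e)}$. We set $\mu_e=0$ for the other edges. All tropical edges are oriented in the same way relative to the disk components.

A \emph{framing} of a tropical node is a trivialization $dx\otimes dy$ of the tensor product of its tangent lines, where $x,y$ are coordinates on the two branches. Near the node the almost complex structure is domain-independent, and the \emph{untwisted maps}
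\[ u_e^+(x)=x^{-\mu_e}u_{v_+}(x),\qquad u_e^-(y)=y^{\mu_e}u_{v_-}(y) \]
are pseudoholomorphic maps to $\XX_{P(e)}$ that extend over the origin. The \emph{matching condition} is $u_e^+(0)=u_e^-(0)$. Framings are part of the data of a broken map.

A \emph{type} $\Gamma$ records the domain type, the tropical graph, the homology classes, and the generators labelling the inputs and the output. It is \emph{rigid} if its tropical graph has a unique realization, all interior nodes are tropical, all lengths and weights are non-degenerate, and all intersections with the stabilizing divisor are simple. From now on $\Gamma$ denotes a rigid type, $i(\Gamma)$ its expected dimension, and $n(\Gamma)$ its number of interior markings. The area is a fixed multiple of $n(\Gamma)$, and we rescale the Novikov variable $q$ so that the two are equal.

Let $[\Gamma]$ be the multilinear map sending the input labels of $\Gamma$ to the output label times $(-1)^\heartsuit\operatorname{Hol}(\Gamma)/n(\Gamma)!$, and all other tuples of generators to zero. Here $(-1)^\heartsuit$ is the usual sign and $\operatorname{Hol}$ is the boundary holonomy. With $\#$ denoting a signed count, the broken Fukaya algebra has structure maps
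\begin{equation}\label{eq:mbr}
m_\br=\sum_{i(\Gamma)=0}q^{n(\Gamma)}\,\#\M^\br_\Gamma\,[\Gamma].
\end{equation}

\subsection{Gauge equivalence}
Since $H_1(L)$ is finitely generated, there is a discrete submonoid $G\subset\R_{\ge0}$ containing $1$ and all exponents of $q$ that occur in holonomies. Let $\Lambda_G$ be the ring of Novikov series with exponents in $G$. We work over one of two rings $A$, each with a distinguished ideal $\mathfrak m$:
\[
\begin{aligned}
A&=\Lambda_G, & \mathfrak m&=(q);\\
A&=R:=\Lambda_G[\theta_1,\dots,\theta_K]/(\theta_1^2,\dots,\theta_K^2), & \mathfrak m&=(\theta_1,\dots,\theta_K).
\end{aligned}
\]
Let $V$ be the shifted span of the finitely many generators, one of which is the strict unit $1_L$. A \emph{cochain} is a sequence of maps $V^{\otimes d}\to V\otimes A$, $d\ge0$, viewed as a coderivation of the completed tensor coalgebra. Let $\g(A)$ be the Lie algebra of degree zero cochains that have coefficients in $\mathfrak m$ and vanish whenever an input is $1_L$.

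The exponential identifies $\g(A)$ with the group of strictly unital coalgebra automorphisms congruent to the identity modulo $\mathfrak m$. (The conditions involving $1_L$ say that $h$ is a derivation, and $e^h$ an automorphism, of the product $a\otimes1_L\otimes b$.) We call $m$ and $m'$ \emph{gauge equivalent} if $m'=e^{\ad h}m$ for some $h\in\g(A)$. For $A_\infty$ structures over $\Lambda_G$, the maps $e^{\pm h}$ are then mutually inverse, convergent, strictly unital $A_\infty$ morphisms. In particular they are homotopy equivalences.

\subsection{Quasi-split maps}
A tropical edge $e$ of $\Gamma$ is \emph{split} if the cut space of $P(e)$ is toric under the tropical moment map and all of its toric divisors are relative divisors. In that case the pieces $\XX_Q$, $Q\subset P(e)$, are identified with $T_\C$, compatibly with their torus actions and their ends. Let $S=S(\Gamma)$ be the set of split edges and $s(\Gamma)$ its size. Stability of the domain gives $s(\Gamma)\le n(\Gamma)$.

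A \emph{quasi-split type} $\tGam$ over $\Gamma$ is a degeneration of the domain type, with collapse map $\kappa:\tGam\to\Gamma$, together with a tropical structure on each component of $\tGam\setminus S$ for which $\kappa$ is a tropical edge collapse. Edges collapsed by $\kappa$ are \emph{new}, and the others are \emph{old}. For a perturbation datum $\Pe$, let $\M_\tGam=\M_\tGam(\Pe)$ be the space of maps of type $\tGam$ that are framed at all tropical nodes, but are required to match only at nodes outside $S$. The failure to match is measured by
\[ \Delta:\M_\tGam\to T_\C^S,\qquad \Delta(u)=\big(u_e^+(0)\,u_e^-(0)^{-1}\big)_{e\in S}. \]
Thus $\M^\br_\Gamma=\Delta^{-1}(1)\subset\M_\Gamma$. Tropical nodes do not affect the index, so $\M_\tGam$ has expected dimension
\begin{equation}\label{eq:dim}
i(\Gamma)-\codim\tGam+2\dim\t^S .
\end{equation}
Here each degenerate length or weight contributes one to $\codim\tGam$, and each non-tropical interior node or extra tangency contributes two.

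As always in the scheme of \cite{cm,vw:trop}, regularity is required only of uncrowded types. Before counting dimensions, one forgets the surplus markings of a crowded map. This produces a type of codimension at least two, and affects neither $\Delta$ nor the cone $\Diff(W_+)$ defined next.

Let $W$ be the vector space of tuples $\tau=(t,l)$, with $t(v)\in\t_{P(v)}$ for each vertex and $l(e)\in\R$ for each tropical edge of $\tGam$, such that
\[ \Diff_e(\tau):=t(v_+)-t(v_-)-l(e)\mu_e \]
vanishes for all $e\notin S$. Put $\Diff=(\Diff_e)_{e\in S}:W\to\t^S$. Let $W_+\subset W$ be the rational polyhedral cone defined by
\begin{equation}\label{eq:cone}
t(v)\in\Cone(P(\kappa v),P(v))\ \text{ for all }v,\qquad l(e)\ge0\ \text{ for new }e.
\end{equation}
These inequalities can all be made strict at once, by subtracting the realization of $\Gamma$ from realizations of the components of $\tGam\setminus S$. In the notation of \cite{vw:split}, $W_+=w(\tGam,\Gamma)\times\R^S$, and $\Diff(W_+)$ is the preimage of the discrepancy cone under $\t^S\to\bigoplus_e\t/\R\mu_e$.

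The complex group $H_\tGam$ consists of tuples $g_v\in T_{P(v),\C}$, $z_e\in\C^\times$ with $g_{v_+}g_{v_-}^{-1}=z_e^{\mu_e}$ for $e\notin S$. It is the product of the tropical symmetry group with $(\C^\times)^S$, and its Lie algebra is $W\otimes\C$. It acts freely on $\M_\tGam$, by translating maps and multiplying framings. The action multiplies $\Delta$ by a homomorphism $H_\tGam\to T_\C^S$ whose derivative is $\Diff\otimes\C$.

\subsection{Convergence}
Fix standard plumbing coordinates $x,y$ at the tropical nodes of curves near a given curve of type $\tGam$. For a framed curve $b$ of this type, rescale each $x$ so that $dx\otimes dy$ is the framing. Let $C(b,l)$ be obtained from $b$ by replacing each new tropical node with the neck $xy=e^{-l(e)}$, and multiplying the framing at each old one by $e^{l(e)}$. If $\codim\tGam=0$ and $l$ is large on new edges, then $b\mapsto C(b,l)$ is an oriented chart for framed curves of type $\Gamma$.

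\begin{definition}\label{def:conv}{\rm(Gromov convergence)}
Let $\Pe_\nu\to\Pe$. Maps $u_\nu\in\M_\Gamma(\Pe_\nu)$ \emph{converge to $u\in\M_\tGam(\Pe)$ with translations} $\tau_\nu=(t_\nu,l_\nu)$ if $\tau_\nu$ is deep in $W_+$ and the following hold, with the usual modifications at non-tropical nodes and tree segments.
\begin{enumerate}
\item The domain of $u_\nu$ is $C(b_\nu,l_\nu)$, where $b_\nu$ tends to the framed domain of $u$.
\item Away from the nodes, $e^{-t_\nu(v)}u_\nu\to u_v$ in $C^\infty_{\mathrm{loc}}$.
\item The untwisted maps $x^{-\mu_e}e^{-t_\nu(v_+)}u_\nu$ and $y^{\mu_e}e^{-t_\nu(v_-)}u_\nu$ approach $u_e^+$ and $u_e^-$ uniformly, on the two branches of an old node and on the two halves of the neck at a new one.
\end{enumerate}
\end{definition}

\noindent Evaluating (c) at the split nodes gives
\begin{equation}\label{eq:delta}
e^{-\Diff\tau_\nu}\Delta(u_\nu)\to\Delta(u).
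\end{equation}
If $\sigma_\nu\to\sigma$ in $W$, then $u_\nu$ also converges to $e^{-\sigma}u$ with translations $\tau_\nu+\sigma_\nu$.

\subsection{Transversality, compactness and invariance}
For $Y\subset\R^S$ put
\[ \M_\tGam(Y)=\{u\in\M_\tGam:\ \Delta(u)=(e^{c(e)\eta})_{e\in S}\text{ for some }c\in Y\}. \]
A \emph{grid cell} is a point of $\Z^S$, or a segment that joins two such points and is parallel to a coordinate axis. We call a coherent perturbation datum \emph{generic} if, for all $\tGam$ and all grid cells $Y$, the space $\M_\tGam(Y)$ is regular whenever its expected dimension $i(\Gamma)-\codim\tGam+\dim Y$ is at most one. A generic datum is in particular regular for broken maps. We use the following four results.

\medskip\noindent(Transversality) \cite[Chapter 6]{vw:trop}. Generic data are obtained by induction on domain types, with a comeager set of choices at each step. In particular, a coherent datum that is regular on domains without interior markings is a limit, on each domain type, of generic data that agree with it on those domains.

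\medskip\noindent(Compactness) \cite[Chapter 8]{vw:trop}. Let $\Pe_\nu\to\Pe$. Given the numbers of inputs and interior markings, only finitely many $\Gamma$ have $\M_\Gamma(\Pe_\nu)\neq\emptyset$ for some $\nu$. Any sequence $u_\nu\in\M_\Gamma(\Pe_\nu)$ has a subsequence that converges in the sense of Definition \ref{def:conv}.

\medskip\noindent(Boundary gluing) \cite[Chapters 9, 10]{vw:trop}. Let $\M_\Gamma(Y)$ be one-dimensional, and let $\tGam$ have codimension one and the same tropical graph as $\Gamma$. Each regular point of $\M_\tGam(Y)$ is the limit of exactly one end of $\M_\Gamma(Y)$. As $\Gamma$ varies, the ends with an edge of length zero cancel in pairs. The other ends are oriented as the corresponding terms of the $A_\infty$ relation.

\medskip\noindent(Invariance) \cite[Chapter 10]{vw:trop}. Broken Fukaya algebras defined by different regular data are homotopy equivalent, by convergent strictly unital morphisms. Suppose the data have the same divisor and agree on domains without interior markings. Then the equivalence can be defined using the pulled-back perturbation on those domains, which makes it the identity in area zero, as in \cite[Proposition 5.8]{cw}. In that case it is a gauge equivalence over $\Lambda_G$.

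\begin{remark}
In \cite{vw:trop} the first three results are written for maps that match at every node. We apply them, as \cite{vw:split} does, with the matching at split nodes translated or omitted. Their proofs do not involve the value of $\Delta$. The transversality argument perturbs components one at a time and shows that the differences of the evaluations at the nodes can be varied freely. So $\Delta$ is a submersion on the universal moduli space, and the Sard--Smale theorem applies to each of the countably many grid cells. The finiteness of types uses only area, balancing and the realizability of $\Gamma$. Gromov compactness is applied separately to each component of $\Gamma\setminus S$. Boundary gluing takes place away from the interior nodes, and the condition on $\Delta$ enters as one more finite-dimensional constraint.
\end{remark}

\begin{remark}
We explain the normalization in Definition \ref{def:conv}. The compactness theorem provides relative translations $t_\nu$, which determine $l_\nu(e)$ for $e\notin S$, and (c) is its estimate on long cylinders. On a neck $xy=\delta_\nu$ in fixed coordinates, the two untwisted maps differ by the factor $(\delta_\nu e^{l_\nu(e)})^{\mu_e}$. Hence $\delta_\nu e^{l_\nu(e)}$ subconverges in $\C^\times$, which gives (a) and the framing of $u$. The same reasoning applies at old nodes outside $S$. For $e\in S$ we choose $l_\nu(e)$ so that the rescaled framings subconverge.
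\end{remark}

\section{Deformed maps}\label{sec:deformed}

In this section we count colored deformed maps, and show that the count is independent of the deformation parameters up to gauge equivalence. We begin by normalizing translation sequences.

\begin{lemma}\label{lem:exact}{\rm(Exact translations)}
Suppose $u_\nu\in\M_\Gamma(\Pe_\nu)$ and $\Delta(u_\nu)=e^{\eta_\nu}$ with $\eta_\nu\in\t^S$. Then a subsequence converges to a map $u$ with $\Delta(u)=1$, with translations satisfying $\Diff\tau_\nu=\eta_\nu$.
\end{lemma}

\begin{proof}[Proof, when $\eta_\nu\in\Diff(W)$ for the limit type]
By (Compactness) and \eqref{eq:delta}, along a subsequence the vectors $\eta_\nu-\Diff\tau_\nu$ converge and $e^{\eta_\nu-\Diff\tau_\nu}\to\Delta(u)$. Apply a linear right inverse of $\Diff:W\to\Diff(W)$ to these vectors, and add the result to $\tau_\nu$.
\end{proof}

\noindent The lemma is asserted, and will be used, only under the hypothesis $\eta_\nu\in\Diff(W)$. For bounded parameters we normalize differently.

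\begin{lemma}\label{lem:bounded}{\rm(Bounded parameters)}
Let $\Pe$ be generic, and let $Y$ be a grid cell with $i(\Gamma)+\dim Y\le1$. Any sequence in $\M_\Gamma(Y)$ subconverges, with zero translations, to a point of some $\M_\tGam(Y)$, where $\tGam$ has the same tropical graph as $\Gamma$ and $\codim\tGam\le i(\Gamma)+\dim Y$. In particular, $\M_\Gamma(Y)$ is finite if it has dimension zero.
\end{lemma}

\begin{proof}
Pass to a convergent subsequence. By \eqref{eq:delta}, $\Diff\tau_\nu$ is bounded. After passing to a further subsequence and subtracting a convergent sequence from $\tau_\nu$, we may assume $\Diff\tau_\nu=0$. Then the limit lies in $\M_\tGam(Y)$. This is a non-empty manifold of dimension at most one, which gives the bound on the codimension. A complex group with Lie algebra $(\ker\Diff)\otimes\C$ acts freely on it, so $\ker\Diff=0$ and $\tau_\nu=0$. The zero sequence is deep only if \eqref{eq:cone} contains no inequalities. Thus there are no new tropical edges, and $P(v)=P(\kappa v)$ for all $v$.
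\end{proof}

Fix $K\ge1$ and put $\theta=\theta_1+\dots+\theta_K\in R$. For every $s\ge0$,
\begin{equation}\label{eq:theta}
\frac{\theta^s}{s!}=\sum_{i_1<\dots<i_s}\theta_{i_1}\cdots\theta_{i_s}.
\end{equation}

\begin{definition}{\rm(Colored structure maps)}
A \emph{coloring} of $\Gamma$ is an injection $\chi:S(\Gamma)\to\{1,\dots,K\}$. Its coefficient is
\[ \theta^{\Gamma,\chi}=\theta^{\,n(\Gamma)-s(\Gamma)}\prod_{e\in S(\Gamma)}\theta_{\chi(e)}. \]
For a generic datum and $c\in\Z^K$, define a cochain over $R$ by
\[ m_c=\sum_{i(\Gamma)=0}\ \sum_\chi\ \theta^{\Gamma,\chi}\,\#\M_\Gamma(c\circ\chi)\,[\Gamma]. \]
\end{definition}

\noindent By \eqref{eq:theta}, $\sum_\chi\theta^{\Gamma,\chi}=\theta^{n(\Gamma)}$. So for $c=0$ we obtain the cochain $m_\br[\theta]$ given by \eqref{eq:mbr} with $\theta^{n(\Gamma)}$ in place of $q^{n(\Gamma)}$.

\begin{proposition}\label{prop:wall}{\rm(Wall-crossing)}
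For every $c\in\Z^K$, the cochain $m_c$ is gauge equivalent over $R$ to $m_\br[\theta]$.
\end{proposition}

\begin{proof}
It suffices to compare $m_c$ and $m_{c'}$ when $c$ and $c'$ differ only in the $i$-th entry. For a coloring $\chi$ that uses $i$, the segment $Y_\chi$ from $c\circ\chi$ to $c'\circ\chi$ is a grid cell. Orient the spaces $\M_\Gamma(Y_\chi)$ with the parameter first, and define
\[ h=\sum_{i(\Gamma)=-1}\ \sum_{\chi\text{ uses }i}\theta^{\Gamma,\chi}\,\#\M_\Gamma(Y_\chi)\,[\Gamma]. \]
This cochain has degree zero and is divisible by $\theta_i$. Perturbations do not depend on the position of an input labelled $1_L$, so maps of positive area with such an input are never isolated. Hence $h\in\g(R)$.

Now take the one-manifolds $\M_\Gamma(Y_\chi)$ for which $i(\Gamma)=0$ and $\chi$ uses $i$, and count their ends with coefficients $\theta^{\Gamma,\chi}[\Gamma]$. The ends are described by Lemma \ref{lem:bounded} and (Boundary gluing). Those over $\partial Y_\chi$ contribute $m_{c'}-m_c$, because colorings that avoid $i$ contribute equally to $m_c$ and $m_{c'}$. Those with an edge of length zero cancel.

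An end with a broken edge is a pair of maps of colored types $(\Gamma_1,\chi_1)$ and $(\Gamma_2,\chi_2)$, which use disjoint sets of colors. Both types are rigid, since their tropical graphs meet only at the disk vertex, whose position is fixed. Their indices add up to $-1$. The piece without the color $i$ does not see the moving parameter, so it has index at least $0$. The other piece has index at least $-1$. Therefore the first is counted by $m_c$ and the second by $h$.

Conversely, every such pair with disjoint colors occurs, and its coefficient is $\theta^{\Gamma_1,\chi_1}\theta^{\Gamma_2,\chi_2}$. For a pair with a common color this product is zero. As in the $A_\infty$ relation, the ways of distributing the interior markings turn $1/n(\Gamma)!$ into $1/(n(\Gamma_1)!\,n(\Gamma_2)!)$, and the ends with an extreme weight supply the terms involving the differential of the homotopy unit. The signs are also those of the $A_\infty$ relation, except that in one of the two orders of composition the parameter must be moved past the odd operation $m_c$. So, with a suitable overall sign for $h$,
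\[ m_{c'}-m_c=[h,m_c]. \]
Since $\theta_i^2=0$ we have $(\ad h)^2=0$, and so $m_{c'}=e^{\ad h}m_c$.
\end{proof}

\section{Split tropical graphs and split maps}\label{sec:split}

We recall the split Fukaya algebra, and show that limits of deformed maps with increasing parameters are rigid split maps.

\subsection{The cone condition}
Let $\prec$ be an ordering $e_1,\dots,e_s$ of $S$. Following \cite{vw:split}, a rational cone in $\R^s_{\ge0}$ is \emph{increasing} if it meets $\{c_{j+1}=\dots=c_s=0\}$ in dimension $j$ for each $j$. The pair $(\tGam,\prec)$ satisfies the \emph{cone condition} if $(c_1\eta,\dots,c_s\eta)\in\Diff(W_+)$ for all $c$ in some increasing cone. A sequence $c_\nu\in\R^s_{>0}$ is \emph{increasing} if all entries tend to infinity and $c_{\nu,j+1}/c_{\nu,j}\to0$. For such a sequence we write
\[ \eta_\nu=(c_{\nu,1}\eta,\dots,c_{\nu,s}\eta)\in\t^S. \]

\begin{lemma}\label{lem:cone}{\rm(Dichotomy)}
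If $(\tGam,\prec)$ satisfies the cone condition, then $\eta_\nu$ is deep in $\Diff(W_+)\subset\t^S$; in particular $\Diff$ is onto. Otherwise the distance from $\eta_\nu$ to $\Diff(W_+)$ tends to infinity.
\end{lemma}

\begin{proof}
The cone $\Diff(W_+)$ is cut out by finitely many inequalities $\lambda\ge0$, where $\lambda=(\lambda_1,\dots,\lambda_s)$ is a non-zero rational linear form on $\t^S$. Let $\lambda_j$ be the first non-zero component of $\lambda$. Then $\lambda_j(\eta)\ne0$ by genericity, and $\lambda(\eta_\nu)\to\pm\infty$ according to the sign of $\lambda_j(\eta)$. It remains to see that the cone condition holds exactly when all these signs are positive.

An increasing cone contains a point with $c_j>0$ and $c_{j+1}=\dots=c_s=0$, where $\lambda$ takes the value $c_j\lambda_j(\eta)$. So the cone condition forces a positive sign. Conversely, if all signs are positive, the increasing cone $\{c_j\ge Nc_{j+1}\text{ for }j<s,\ c_s\ge0\}$ works for large $N$.
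\end{proof}

\subsection{Split Fukaya algebras}
A pair $(\tGam,\prec)$ satisfying the cone condition is a \emph{split type}. It is \emph{rigid} if $\codim\tGam=0$ and $\dim W=\dim\t^S$, in which case $\Diff$ is an isomorphism. A datum is \emph{regular for split maps} if $\M_\tGam$ is regular for all split types with $i(\Gamma)-\codim\tGam\le1$.

For $i(\Gamma)=0$, let $\N(\Gamma,\prec)$ be the union of the sets $\Delta^{-1}(1)\subset\M_\tGam$ over all rigid split types $(\tGam,\prec)$ over $\Gamma$. Its elements are the \emph{framed split maps} of \cite{vw:split}. For a rigid split type, the homomorphism $H_\tGam\to T_\C^S$ is onto with finite kernel, and the order of the kernel is by definition the multiplicity of $\tGam$. Each $H_\tGam$-orbit therefore meets $\Delta^{-1}(1)$ transversely in that many points. These points have the sign of the orbit, since the homomorphism is holomorphic. The split Fukaya algebra counts orbits with their multiplicities and with a factor $1/s(\Gamma)!$. Thus its structure maps are
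\begin{equation}\label{eq:mspl}
m_\spl=\sum_{i(\Gamma)=0}\frac{q^{n(\Gamma)}}{s(\Gamma)!}\sum_\prec\#\N(\Gamma,\prec)\,[\Gamma].
\end{equation}
The finiteness of $\N(\Gamma,\prec)$, and the $A_\infty$ relations for $m_\spl$, will come out of the proof.

Until the end of Section \ref{sec:gluing} we fix a datum $\Pe$ that is regular for split maps, data $\Pe_\nu\to\Pe$, a type $\Gamma$ with $i(\Gamma)=0$, an ordering $\prec$, and an increasing sequence $c_\nu$. We abbreviate
\[ \N=\N(\Gamma,\prec),\qquad \M_\nu=\{u\in\M_\Gamma(\Pe_\nu):\Delta(u)=e^{\eta_\nu}\}. \]

\begin{proposition}\label{prop:conv}{\rm(Convergence)}
Any sequence $u_\nu\in\M_\nu$, defined for infinitely many $\nu$, subconverges to an element of $\N$ with translations $\Diff^{-1}\eta_\nu$.
\end{proposition}

\begin{proof}
Pass to a subsequence converging to a map of type $\tGam$, with translations $\tau_\nu\in W_+$. By \eqref{eq:delta}, $\eta_\nu-\Diff\tau_\nu$ is bounded. Lemma \ref{lem:cone} shows that $(\tGam,\prec)$ is a split type and that $\Diff$ is onto. So $\M_\tGam$ is a non-empty manifold of dimension $2\dim\t^S-\codim\tGam$, by \eqref{eq:dim}. The group $H_\tGam$ acts freely on it and has real dimension $2\dim W\ge2\dim\t^S$. Hence $\codim\tGam=0$ and $\dim W=\dim\t^S$, so the type is rigid. As $\Diff$ is onto, Lemma \ref{lem:exact} applies and finishes the proof.
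\end{proof}

\section{Gluing}\label{sec:gluing}

In this section we show that $\N$ and $\M_\nu$ are in bijection for large $\nu$. After untwisting, a tropical node is an ordinary node. Maps on the neck can then be described by pairs of maps on fixed disks.

\subsection{Maps on a neck}
Let $\D_\rho\subset\C$ be the disk of radius $\rho$. Fix a cutoff function $\beta:\D_\rho\to[0,1]$ that equals $1$ on $\D_{\rho/2}$ and vanishes near the boundary. For $r<\rho/2$, the neck $\{xy=r^2,\ |x|,|y|\le\rho\}$ consists of two copies of $\Omega=\{r\le|z|\le\rho\}$, with coordinates $x$ and $y$. For $\zeta\in W^{1,3}(\D_\rho,\C^k)$ put
\[ (E\zeta)(z)=\beta(z)\big(\zeta(r^2/z)-\zeta(0)\big),\qquad z\in\Omega. \]
Morrey's inequality and the substitution $z\mapsto r^2/z$ give, for $p>2$ and $r\le\sigma\le\rho$,
\begin{align}
\sup_{z\in\Omega}|\zeta(r^2/z)-\zeta(0)|&\le Cr^{1/3}\|d\zeta\|_{L^3},\label{eq:c0}\\
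\|d(\zeta(r^2/z))\|_{L^p(\sigma\le|z|\le\rho)}&\le(r/\sigma)^{2-4/p}\,\|d\zeta\|_{L^p(\D_r)}.\label{eq:lp}
\end{align}
Given $\xi^\pm$ with $\xi^+(0)=\xi^-(0)$, define a map $\xi^+\#\xi^-$ on the neck as $\xi^++E\xi^-$ on the $x$-half and $\xi^-+E\xi^+$ on the $y$-half. Near the middle circle both expressions equal $\xi^+(x)+\xi^-(y)-\xi^\pm(0)$.

\begin{lemma}\label{lem:neck}{\rm(Decomposition)}
Let $p\ge3$. Every $W^{1,p}$ map $f$ from the neck to $\C^k$ equals $\xi^+\#\xi^-$ for a unique pair $\xi^\pm\in W^{1,p}(\D_\rho)$ that are holomorphic on $\D_r$ and agree at $0$. On $\D_{\rho/2}$,
\begin{equation}\label{eq:cauchy}
\xi^+(x)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{f(z)\,dz}{z-x}-\frac1\pi\int_\Omega\frac{f_{\bar z}(z)}{z-x}\,d^2z,
\end{equation}
where $f$ is written in the coordinate of the $x$-half. The same holds for $\xi^-$ on the $y$-half.
\end{lemma}

\begin{proof}
Comparing Fourier series on the middle circle shows that $\xi^+|\D_r$ and $\xi^-|\D_r$ must be the Cauchy integrals of $f$ over that circle, in the coordinates $x$ and $y$. Both take the mean value of $f$ at the origin. On $\Omega$ we must then set $\xi^\pm=f-E\xi^\mp$. With these definitions, the Cauchy--Pompeiu formula for $\Omega$ gives \eqref{eq:cauchy} on both sides of $|x|=r$. The right-hand side of \eqref{eq:cauchy} is in $W^{1,p}(\D_{\rho/2})$ by the Calder\'on--Zygmund inequality.
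\end{proof}

\subsection{Gluing framed split maps}

\begin{proposition}\label{prop:glue}{\rm(Gluing)}
Let $u\in\N$ have type $\tGam$, and put $\tau_\nu=\Diff^{-1}\eta_\nu$.
\begin{enumerate}
\item For large $\nu$ there are regular maps $u_\nu\in\M_\nu$, of the same sign as $u$, that converge to $u$ with translations $\tau_\nu$.
\item If $u'_\nu\in\M_\nu$ converges to $u$ with translations $\tau_\nu$ along a subsequence, then $u'_\nu=u_\nu$ for all large $\nu$ in that subsequence.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cone}, $\tau_\nu=(t_\nu,l_\nu)$ is deep in $W_+$. So at each new edge the number $r=e^{-l_\nu(e)/2}$ tends to zero.

\step{Step 1: A fixed Banach space.}
At each new edge choose a coordinate ball in $\XX_{P(e)}$ centered at $u_e^\pm(0)$, in which the almost complex structure is standard at the center. The Cauchy--Riemann equation in this ball reads
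\[ f_{\bar z}+\alpha(f)f_z=0, \]
where $\alpha$ takes values in antilinear maps and $\alpha(0)=0$. Let $C_4$ be the $L^4$ Calder\'on--Zygmund constant for the derivative of the area integral in \eqref{eq:cauchy}; it does not depend on $\rho$ or $r$. Shrink the ball so that $|\alpha|\le1/(4C_4)$. Take $\rho$ so small that $u_e^\pm(\D_\rho)$ lies in half the ball, and that the disks $\D_\rho$ at all tropical nodes miss the markings and the supports of the perturbations.

Trivialize the family of framed curves $b$ near the domain of $u$, keeping the special points and these coordinate disks constant. Consider pairs $w=(b,\xi)$ near $u$, where $\xi$ is a map of type $\tGam$ that has class $W^{1,3}$ after untwisting on the disks. We require $\xi$ to satisfy the boundary and incidence conditions, and $\xi_e^+(0)=\xi_e^-(0)$ at \emph{every} tropical node. (In cylindrical coordinates this is the usual weighted Sobolev space with asymptotic constants, of weight $1/3$.) In local trivializations, the Cauchy--Riemann and gradient equations for $\Pe$ define a $C^1$ map $\F$ between Banach spaces. We take it to be $\xi^\pm_{\bar z}+\alpha(\xi^\pm)\xi^\pm_z$ on the disks at new nodes. Since $u$ is a regular isolated point of $\N$, the derivative $d\F(u)$ is invertible.

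\step{Step 2: The glued equation.}
Given $w=(b,\xi)$, define a map $G_\nu(w)$ on $C(b,l_\nu)$ as follows. Away from the new necks it is $e^{t_\nu(v)}\xi_v$. On the neck of a new edge $e$ it is
\[ e^{t_\nu(v_+)}x^{\mu_e}f=e^{t_\nu(v_-)}y^{-\mu_e}f,\qquad f=\xi_e^+\#\xi_e^-. \]
The two expressions agree because $xy=e^{-l_\nu(e)}$ and $\Diff_e\tau_\nu=0$.

We check that these formulas take values in the pieces $\XX_{P(\kappa v)}$ prescribed by $\Gamma$. Away from the disks this follows from \eqref{eq:end}. Consider a puncture of $v=v_+$ whose untwisted map lies in $\XX_Q$; the case of $v_-$ is symmetric. A linear form defining a facet of $\Cone(P(\kappa v),Q)$ either tends to infinity on $t_\nu(v)$, or vanishes on $\t_{P(v)}$. In the second case it is positive on the outgoing direction $-\mu_e$. So $t_\nu(v)+(\log\rho)\mu_e$ is as far inside this cone as we like, provided that $\rho$ was chosen small and $\nu$ is large. On a new neck, the translations that occur fill the segment between two such points. At an old node they fill a ray from such a point in the direction $-\mu_e$, which belongs to the cone. In both cases \eqref{eq:end} applies, by convexity.

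The map $G_\nu(w)$ has type $\Gamma$. It matches at the old nodes outside $S$, and $\Delta(G_\nu(w))=e^{\Diff\tau_\nu}=e^{\eta_\nu}$.

Define $\F_\nu$, with the same source and target as $\F$, as follows. Outside the disks at new nodes, it is the equation for $\xi$ with coefficients given by $\Pe_\nu$ on $C(b,l_\nu)$. On the $x$-disk at a new node it is
\begin{equation}\label{eq:fnu}
\xi^+_{\bar x}+\mathbf 1_\Omega\Big(\beta_{\bar x}\,\big(\xi^-(r^2/x)-\xi^-(0)\big)+\alpha(f)f_x\Big),\qquad f=\xi^++E\xi^-,
\end{equation}
and symmetrically on the $y$-disk. Vanishing on the two disks $\D_r$ says that $\xi^\pm$ are holomorphic there. When this holds, \eqref{eq:fnu} equals $f_{\bar x}+\alpha(f)f_x$ on $\Omega$. Translating and untwisting preserve pseudoholomorphicity. Therefore $\F_\nu(w)=0$ if and only if $G_\nu(w)\in\M_\nu$ and the maps $\xi^\pm$ at new nodes are holomorphic on $\D_r$. (By positivity of intersections, the glued map meets the stabilizing divisor only at its markings.)

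\step{Step 3: The implicit function theorem.}
We claim that
\begin{equation}\label{eq:c1}
\F_\nu(u)\to0,\qquad \|d\F_\nu(w)-d\F(u)\|\to0\quad\text{as }(\nu,w)\to(\infty,u).
\end{equation}
Outside the disks at new nodes this is clear, since the coefficients converge smoothly by coherence. On an $x$-disk, \eqref{eq:c0} and \eqref{eq:lp} with $\sigma=r$ give
\[ \sup_\Omega|f-u^+|\to0,\qquad \mathbf 1_\Omega f_x\to u^+_x\ \text{ in }L^3. \]
Since $\alpha(u^+(0))=0$, we also have $\mathbf 1_\Omega\,\alpha(f)\to\alpha(u^+)$ uniformly. The first limit in \eqref{eq:c1} follows. The derivative of \eqref{eq:fnu} in the direction $\zeta$ is
\begin{multline*}
\zeta^+_{\bar x}+\mathbf 1_\Omega\big(\alpha(f)\zeta^+_x+(d\alpha(f)\zeta^+)f_x\big)\\
+\mathbf 1_\Omega\Big(\beta_{\bar x}\big(\zeta^-(r^2/x)-\zeta^-(0)\big)+(d\alpha(f)E\zeta^-)f_x+\alpha(f)(E\zeta^-)_x\Big).
\end{multline*}
The first line converges in operator norm to $d\F(u)\zeta$. In the second line, the first two terms tend to zero in operator norm by \eqref{eq:c0}. For the last term, divide $\Omega$ at $|x|=\sqrt r$. On the inner part, $\alpha(f)\to0$ uniformly and $\zeta^-\mapsto(E\zeta^-)_x$ is uniformly bounded. On the outer part, use \eqref{eq:c0} and \eqref{eq:lp} with $\sigma=\sqrt r$. This proves \eqref{eq:c1}.

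Hence, for large $\nu$, the map $w\mapsto w-d\F(u)^{-1}\F_\nu(w)$ is a contraction of a ball $U$ around $u$ that does not depend on $\nu$. So $\F_\nu$ has a unique zero $w_\nu$ in $U$, and $w_\nu\to u$. Put $u_\nu=G_\nu(w_\nu)$. Elliptic regularity and \eqref{eq:c0} show that $u_\nu$ converges to $u$ with translations $\tau_\nu$.

\step{Step 4: Regularity and signs.}
By \eqref{eq:c1}, $d\F_\nu(w_\nu)$ is joined to $d\F(u)$ by a segment of invertible operators. Its components on the disks $\D_r$ form the complex-linear surjection $\zeta\mapsto\zeta^\pm_{\bar z}|\D_r$. Lemma \ref{lem:neck} identifies its restriction to the kernel of this surjection with the linearized operator of $u_\nu$, so $u_\nu$ is regular. The reference orientations are defined by deforming to operators that are complex-linear on spheres and near interior nodes. Untwisting, the surjection just described, and $\#$ are all complex-linear, so they preserve these orientations; compare \cite[Remark 9.6]{vw:trop}. Thus $u_\nu$ and $u$ have the same sign, which proves (a).

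\step{Step 5: Surjectivity of gluing.}
Let $u'_\nu$ be as in (b), and let $f_\nu$ be its untwisted map on a new neck. For large $\nu$, $f_\nu$ takes values in the coordinate ball, by Definition \ref{def:conv}(c). Write $f_\nu=\xi_\nu^+\#\xi_\nu^-$ as in Lemma \ref{lem:neck}. This presents $u'_\nu$ as $G_\nu(w'_\nu)$, where $w'_\nu$ solves the equation $\F_\nu=0$. By uniqueness in $U$, it is enough to show $w'_\nu\to u$. Outside the disks at new nodes this follows from Definition \ref{def:conv} and elliptic regularity.

At a new node put $N_\nu=\|d\xi^+_\nu\|_{L^4(\D_{\rho/2})}+\|d\xi^-_\nu\|_{L^4(\D_{\rho/2})}$, which is finite. The maps $f_\nu$ converge smoothly on $\rho/2\le|x|\le\rho$. So \eqref{eq:lp} gives $\|df_\nu\|_{L^4(\Omega)}\le C+N_\nu$ on each half of the neck. Inserting $\partial_{\bar x}f_\nu=-\alpha(f_\nu)\partial_xf_\nu$ in \eqref{eq:cauchy}, we get
\[ N_\nu\le C'+2C_4\sup|\alpha|\,N_\nu\le C'+\tfrac12N_\nu . \]
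Thus $\mathbf 1_\Omega\,\partial_{\bar x}f_\nu$ is bounded in $L^4$. It converges to $u^+_{\bar x}$ pointwise away from $0$, and therefore in $L^3$. By \eqref{eq:cauchy}, $\xi_\nu^+\to u^+$ in $W^{1,3}(\D_{\rho/2})$, and likewise for $\xi^-_\nu$. On the rest of the disks we have $\xi^\pm_\nu=f_\nu-E\xi^\mp_\nu$, and the last term tends to zero by \eqref{eq:c0} and \eqref{eq:lp}. This proves (b).
\end{proof}

\begin{proposition}\label{prop:count}{\rm(Equality of counts)}
The set $\N$ is finite, and $\#\M_\nu=\#\N$ for large $\nu$.
\end{proposition}

\begin{proof}
Any subsequence of a glued sequence $u_\nu$ determines $u$. Indeed, it determines the limit of the stable domains. The polytopes $P(v)$ are given by the ends into which the components escape, and the directions $\mu_e$ by the winding of the necks. This fixes $\tGam$ and hence $\tau_\nu$, and then Definition \ref{def:conv} fixes the maps and the framings. So distinct elements of $\N$ have distinct gluings for large $\nu$.

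The set $\N$ is countable. Suppose it is infinite, and enumerate it as $u^1,u^2,\dots$. Choose $\nu_k\to\infty$ so that the glued maps $u^1_{\nu_k},\dots,u^k_{\nu_k}$ are defined and distinct. By Propositions \ref{prop:conv} and \ref{prop:glue}(b), there is a $j$ with $u^k_{\nu_k}=u^j_{\nu_k}$ for infinitely many $k$, a contradiction.

Hence gluing is a sign-preserving injection $\N\to\M_\nu$ for large $\nu$. If it missed a map for infinitely many $\nu$, the missed maps would contradict the same two propositions.
\end{proof}

\section{Homotopy equivalence}\label{sec:equiv}

It remains to remove the colors and to pass from finite order to all orders.

Over $\Lambda_G$, a term of a cochain with $d$ inputs and coefficient $q^a$ has \emph{order} $2a+d-1$. Over $R$ we use the same formula, where $a$ is the degree in $\theta_1,\dots,\theta_K$. Orders add under brackets. All our structure maps have order at least $0$, and elements of $\g(A)$ have order at least $1$. So the quotient $\g_K$ of $\g(A)$ by the terms of order greater than $K$ is nilpotent.

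Given $m$ and $m'$, let $I_K(m,m')\subset\exp\g_K$ be the set of elements that carry $m$ to $m'$ modulo order greater than $K$. If it is non-empty, it is a coset $g\exp\z_K$, where
\[ \z_K=\{h\in\g_K:\ [h,m]\text{ has order greater than }K\}. \]
Indeed, each of $\ad h$ and $e^{\ad h}-1$ is a polynomial in the other without constant term, so $\exp\z_K$ is the stabilizer of $m$.

\begin{lemma}\label{lem:avg}{\rm(Averaging)}
Let $m,m'$ be cochains over $R$ that are symmetric in $\theta_1,\dots,\theta_K$. If $I_K(m,m')$ is non-empty, it contains a symmetric element.
\end{lemma}

\begin{proof}
Take $g\in I_K(m,m')$. For a permutation $\sigma$ write $g^{-1}\sigma(g)=\exp a_\sigma$, with $a_\sigma\in\z_K$. Suppose every $a_\sigma$ has order at least $j\ge1$. Modulo higher order, $a_{\sigma\sigma'}\equiv a_\sigma+\sigma a_{\sigma'}$. Averaging over $\sigma'$ gives $a\equiv a_\sigma+\sigma a$, where $a$ is the mean of the $a_\sigma$. Replacing $g$ by $g\exp a$ replaces $a_\sigma$ by $a_\sigma+\sigma a-a\equiv0$, and so raises $j$. After finitely many steps all $a_\sigma$ vanish.
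\end{proof}

\begin{lemma}\label{lem:closed}{\rm(Gauge orbits are closed)}
Let $m,m'$ be cochains over $\Lambda_G$ with $I_K(m,m')\ne\emptyset$ for all $K$. Then $m$ and $m'$ are gauge equivalent.
\end{lemma}

\begin{proof}
Each $\g_K$ is finite-dimensional over the ground field, because $G$ is discrete. So the images of $\z_{K'}$ in $\g_K$ stabilize as $K'\to\infty$. The images of $I_{K'}(m,m')$ in $I_K(m,m')$ are nested cosets of the corresponding subgroups. Hence they stabilize too, to a non-empty set $I'_K$. The maps $I'_{K+1}\to I'_K$ are onto, so there is a compatible sequence of elements of the sets $I'_K$. It defines an element of $\exp\g(\Lambda_G)$ that carries $m$ to $m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pe$ be the datum defining $m_\spl$. If $\Pe$ is generic, put $\Pe_\nu=\Pe$. Otherwise use (Transversality) to choose generic data $\Pe_\nu\to\Pe$ that agree with $\Pe$ on domains without interior markings. Let $m_\br^\nu$ be the broken structure maps for $\Pe_\nu$. By (Invariance), each $m^\nu_\br$ is gauge equivalent to $m^1_\br$.

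Fix $K$, and let $m_{c_\nu}$ be the colored structure maps for the datum $\Pe_\nu$ and the parameters
\[ c_\nu=(\nu^K,\nu^{K-1},\dots,\nu). \]
A coloring $\chi$ of $\Gamma$ induces an ordering $\prec_\chi$ of the split edges, for which $c_\nu\circ\chi$ is increasing. Only finitely many pairs $(\Gamma,\chi)$ contribute terms of order at most $K$, uniformly in $\nu$. By Proposition \ref{prop:glue}, the types $\Gamma$ among them include all those that contribute to $m_\spl$ with $2n(\Gamma)+d-1\le K$. By Proposition \ref{prop:count}, we can choose $\nu$ so that
\[ \#\M_\Gamma(c_\nu\circ\chi)=\#\N(\Gamma,\prec_\chi) \]
for all these pairs. A coloring that induces a given ordering is determined by its set of colors. So \eqref{eq:theta} gives
\[ \sum_{\chi:\ \prec_\chi=\prec}\theta^{\Gamma,\chi}=\frac{\theta^{n(\Gamma)}}{s(\Gamma)!}. \]
Thus $m_{c_\nu}$ agrees up to order $K$ with $m_\spl[\theta]$, the cochain \eqref{eq:mspl} with $\theta^{n(\Gamma)}$ in place of $q^{n(\Gamma)}$.

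By Proposition \ref{prop:wall}, the set $I_K(m^\nu_\br[\theta],m_\spl[\theta])$ is non-empty. By Lemma \ref{lem:avg}, it contains an element $e^h$ with $h$ symmetric. The symmetric elements of $R$ form the ring $\Lambda_G[\theta]/(\theta^{K+1})$, by \eqref{eq:theta}. The substitution $\theta\mapsto q$ is well defined modulo $q^{K+1}$ and does not lower orders, and terms divisible by $q^{K+1}$ have order greater than $K$. So it turns $e^h$ into an element of $I_K(m^\nu_\br,m_\spl)$.

It follows that $I_K(m^1_\br,m_\spl)\neq\emptyset$ for every $K$. By Lemma \ref{lem:closed}, $m_\spl$ is gauge equivalent to $m^1_\br$. For generic $\Pe$ this is the second assertion of the theorem. The first assertion follows, since by (Invariance) the broken Fukaya algebra of any regular datum is homotopy equivalent to that of $\Pe_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bo} F.~Bourgeois. \emph{A Morse--Bott approach to contact homology}. PhD thesis, Stanford University, 2002.

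\bibitem{cw} F.~Charest and C.~T. Woodward. Floer cohomology and flips. \emph{Mem. Amer. Math. Soc.} 279, 2022. Numbering as in arXiv:1508.01573.

\bibitem{cm} K.~Cieliebak and K.~Mohnke. Symplectic hypersurfaces and transversality in Gromov--Witten theory. \emph{J. Symplectic Geom.} 5, 2007.

\bibitem{emprin} C.~Emprin. Obstruction sequences to homotopy equivalences. arXiv:2509.17895.

\bibitem{floer} A.~Floer. Morse theory for Lagrangian intersections. \emph{J. Differential Geom.} 28, 1988.

\bibitem{fukaya} K.~Fukaya. Cyclic symmetry and adic convergence in Lagrangian Floer theory. \emph{Kyoto J. Math.} 50, 2010.

\bibitem{fs} W.~Fulton and B.~Sturmfels. Intersection theory on toric varieties. \emph{Topology} 36, 1997.

\bibitem{gm} W.~M. Goldman and J.~J. Millson. The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 67, 1988.

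\bibitem{gps} M.~Gross, R.~Pandharipande, and B.~Siebert. The tropical vertex. \emph{Duke Math. J.} 153, 2010.

\bibitem{ht} M.~Hutchings and C.~H. Taubes. Gluing pseudoholomorphic curves along branched covered cylinders II. \emph{J. Symplectic Geom.} 7, 2009.

\bibitem{sik} J.-C. Sikorav. The gluing construction for normally generic $J$-holomorphic curves. arXiv:math/0102004.

\bibitem{vw:trop} S.~Venugopalan and C.~T. Woodward. \emph{Tropical Fukaya algebras}. EMS Monographs in Mathematics, EMS Press. arXiv:2004.14314.

\bibitem{vw:split} S.~Venugopalan and C.~T. Woodward. Splitting the diagonal for broken maps. arXiv:2504.15583.

\bibitem{wu} Y.~Wu. Splitting of Gromov--Witten invariants with toric gluing strata. arXiv:2103.14780.

\end{thebibliography}

\end{document}
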